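\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\| #1 \|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Divergence of Hilbert Transforms along Convex Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Nagel, Vance, Wainger and Weinberg, the Hilbert
transform along an odd convex curve $(t,\gamma(t))$ is bounded on
$L^2(\R^2)$ exactly when $t\gamma'(t)-\gamma(t)$ has bounded doubling
time. The truncated integrals then converge in norm. However, their
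almost everywhere convergence has been established only under stronger
hypotheses. We show that it can fail. There is a $C^\infty$ odd convex
curve whose Hilbert transform and maximal function are bounded on
$L^2$, and a continuous function in $L^1\cap L^\infty$ whose truncated
Hilbert transforms are unbounded at almost every point. We also find
how much curvature restores the maximal inequality. If the caps of
relative depth $\delta$ have relative length
$O((\log\log(1/\delta))^{-\beta})$, then the maximal truncated Hilbert
transform is bounded on $L^2$ when $\beta>1$, and it can be unbounded
when $\beta<1$.
\end{abstract}

\maketitle

\section{Introduction}

It is a classical fact that, if the plane curve
$\Gamma(t)=(t,\gamma(t))$ is of finite type at the origin, then the
truncated Hilbert transforms
$$ H^\eps f(x)=\int_{\eps<|t|<1} f(x-\Gamma(t))\,\frac{dt}{t},
\qquad x\in\R^2,$$
of a function $f\in L^2(\R^2)$ converge as $\eps\to0$, both in norm and
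almost everywhere \cite{SW,DR}. For flat curves, the question of norm
convergence has a complete answer in the convex case. Let $\gamma$ be
odd and convex for $t\ge0$, with $\gamma(0)=\gamma'(0)=0$, and let
$h(t)=t\gamma'(t)-\gamma(t)$. Nagel, Vance, Wainger and Weinberg
\cite{NVWW1} proved that the Hilbert transform along $\Gamma$ is bounded
on $L^2$ if and only if, for some $B>1$,
\begin{equation}\label{eq.dbl}
h(Bt)\ge 2\,h(t),\qquad 0<t\le 1/B .
\end{equation}
The same condition makes the maximal averages along $\Gamma$ bounded on
$L^2$ \cite{NVWW2}. However, these theorems do not say whether the
principal value exists almost everywhere. This depends on the
{\it maximal truncated Hilbert transform}
$H^*f=\sup_{0<\eps<1}|H^\eps f|$. By analogy with Cotlar's inequality,
one might expect $H^*$ to be controlled by the two operators that are
already known to be bounded. To our knowledge, it has remained
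undecided whether \eqref{eq.dbl} implies a bound for $H^*$, or almost
everywhere convergence.

In this paper, we answer both questions in the negative. We construct a
$C^\infty$ curve satisfying \eqref{eq.dbl}, with $\gamma''(t)>0$ for
$t>0$, and a continuous function $f\in L^1\cap L^\infty$ such that
$$\limsup_{\eps\to0}|H^\eps f(x)|=\infty
\qquad\text{for a.e. } x\in\R^2 .$$

We will also prove that very little curvature is needed to rule this
out. Let $\omega_\gamma(j)$ be the largest relative length of an arc
that stays within relative distance $2^{-j}$ of a line (see
Definition~\ref{def.adm}). We show that $H^*$ is bounded on $L^2$
provided that \eqref{eq.dbl} holds and
$$\sum_{j\ge2}\omega_\gamma(j)^2\,\frac{\log j}{j}<\infty .$$
On the other hand, no upper bound for $\omega_\gamma(j)$ that decays more
slowly than $1/\log j$ is sufficient. Thus, in the scale
$\omega_\gamma(j)=O((\log j)^{-\beta})$, the critical exponent for the
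maximal inequality is $\beta=1$. We obtain almost everywhere divergence
for $\beta<\frac12$, and we do not determine the critical exponent for
almost everywhere convergence.

The earlier results on $H^*$ rest on hypotheses stronger than
\eqref{eq.dbl}. Duoandikoetxea and Rubio de Francia \cite{DR} developed
a general method for maximal truncations, which requires power decay of
the Fourier transforms of the dyadic pieces. C\'ordoba and Rubio de
Francia \cite{CR} bounded $H^*$ when $\gamma'$ itself has bounded doubling
time; see also \cite{Eight,Liu}. Carbery, Christ, Vance, Wainger and
Watson \cite{CCVWW} obtained the $L^p$ theory under the condition
$h'(t)\ge c\,h(t)/t$, which gives $\omega_\gamma(j)=O(2^{-j/2})$. They also
showed that \eqref{eq.dbl} alone is not enough for the $L^p$ theory. We
use their idea of attaching to each scale a dilation composed with a
shear. The control of Fourier transforms by caps goes back to Bruna,
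Nagel and Wainger \cite{BNW}, and Seeger and Wright \cite{SWr} used caps to
characterize the $L^2$ boundedness of lacunary maximal operators on
convex boundaries.

The reason for the divergence is directional. At high frequencies, a
nearly straight arc of slope $s$ responds only to frequencies close to the
line $\xi+s\eta=0$. On a convex curve, the slopes are ordered in the same
way as the scales. Hence a truncation in $t$ acts like a cutoff to a
sector, and $H^*$ resembles a maximal Hilbert transform over many
directions. Operators of that kind are unbounded, by results of
Karagulyan \cite{Kar} and Demeter \cite{Dem}; see the survey \cite{DPP}.
The difficulty is that \eqref{eq.dbl} forces the arcs to have lacunary
lengths, so that they select extremely thin strips rather than sectors. We
overcome this by working with periodic functions and assigning one arc to
each individual frequency.

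\medskip
The paper is organized as follows. Section~\ref{s.aff} describes the
affine geometry of a convex curve and the basic multiplier estimates. In
Section~\ref{s.tor} we examine directional partial sums on the torus, and
in Section~\ref{s.flat} we construct curves whose truncated Hilbert
transforms reproduce these sums. The main theorem is stated and proved in
Section~\ref{s.main}. Section~\ref{s.ext} contains an extension and the
questions that are left open.

\section{Convex curves and affine dilations}\label{s.aff}

\subsection{Admissible curves}

We write $\zeta=(\xi,\eta)$ and
$\hat f(\zeta)=\int f(x)\,e^{-ix\cdot\zeta}dx$, and we let $m(D)$ denote
the operator with multiplier $m$.

\begin{definition}\label{def.adm}
An odd function $\gamma$ on $[-1,1]$ is {\em admissible} if
$\gamma\in C^2([0,1])$, $\gamma(0)=\gamma'(0)=0$, $\gamma''\ge0$ and $h>0$
on $(0,1]$, and \eqref{eq.dbl} holds for some $B\ge2$. Its {\em cap
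modulus} $\omega_\gamma(j)$ is the supremum of $(b-a)/b$ over all intervals
$[a,b]\subset(0,1]$ on which $\gamma$ differs from some affine function by
at most $2^{-j}h(a)$.
\end{definition}

The function $\omega_\gamma$ is nonincreasing, with values in $(0,1]$.
Since $h'=t\gamma''$, for $0<a<b\le1$ we have
\begin{equation}\label{eq.hs}
a\,(\gamma'(b)-\gamma'(a))\le h(b)-h(a)\le b\,(\gamma'(b)-\gamma'(a)).
\end{equation}
We will use van der Corput's lemma in the following form
\cite[Ch.~VIII]{S}. Let $\varphi$ be real and let $a$ be positive and
monotone on an interval $I$. If either $\varphi'$ is monotone and
$|\varphi'|\ge\lambda$, or $|\varphi''|\ge\lambda^2$, then
$|\int_I a\,e^{i\varphi}|\le C\lambda^{-1}\sup_I a$.

In the rest of this section $\gamma$ is admissible, and the constants in
$\lesssim$ may depend on $B$.

\subsection{Sheared parallelograms}

For $k\ge0$, let $t_k=B^{-k}$, $s_k=\gamma'(t_k)$ and $h_k=h(t_k)$, so that
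$h_{k+1}\le h_k/2$. Let $P_k$ be the image of $[-1,1]^2$ under the matrix
$\left(\begin{smallmatrix}1&0\\ s_k&1\end{smallmatrix}\right)
\left(\begin{smallmatrix}t_k&0\\0&h_k\end{smallmatrix}\right)$, that is,
$$P_k=\{x:\ |x_1|\le t_k,\ |x_2-s_kx_1|\le h_k\}.$$
The dual norm is
$$N_k=N_k(\zeta)=\sup_{x\in P_k}|x\cdot\zeta|
=t_k\,|\xi+s_k\eta|+h_k\,|\eta| .$$

\begin{lemma}\label{l.par}
We have $\Gamma(t)\in P_k$ for $|t|\le t_k$. Moreover, for $m\ge1$, the set
$P_{k+m}$ is contained both in $P_k$ and in $(2m+1)2^{-m}P_k$.
\end{lemma}

\noindent{\bf Proof.} The function $s_kt-\gamma(t)$ increases from $0$ to
$h_k$ on $[0,t_k]$, which gives the first claim. If $x\in P_{k+m}$, then
$|x_1|\le2^{-m}t_k$ and, by \eqref{eq.hs},
$$|x_2-s_kx_1|\le h_{k+m}+\sum_{i=k}^{k+m-1}
\frac{t_{k+m}}{t_{i+1}}\,(h_i-h_{i+1}).$$
Bounding each ratio by $1$, we see that this is at most $h_k$. Bounding the
ratio by $2^{i+1-k-m}$ and $h_i$ by $2^{k-i}h_k$, we see that it is at most
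$(2m+1)2^{-m}h_k$. \hfill$\Box$

\medskip
It follows that $N_k$ is nonincreasing and
$N_{k+m}\lesssim(3/4)^mN_k$. Hence, for $\zeta\ne0$,
\begin{equation}\label{eq.sums}
\sum_{k\ge K}N_k\lesssim N_K,\qquad
\sum_{k\le K}\frac1{N_k}\lesssim\frac1{N_K},\qquad
\sum_{k}\min\Bigl(1,N_k,\frac1{N_{k+1}}\Bigr)\lesssim1 .
\end{equation}
Let $\Phi_k=|P_k|^{-1}\chi_{P_k}$. Its Fourier transform is the product of
the values of $(\sin u)/u$ at $t_k(\xi+s_k\eta)$ and at $h_k\eta$, so that
\begin{equation}\label{eq.Phi}
|1-\hat\Phi_k|\lesssim\min(1,N_k),\qquad
|\hat\Phi_k|\lesssim\min(1,1/N_k).
\end{equation}
The sets $P_k$ are nested, convex and symmetric. Thus the Vitali covering
argument applies, and $\cM f=\sup_k\Phi_k*|f|$ is bounded on $L^2$.

\subsection{Localization of the multipliers}

Let
$$\sigma_k(\zeta)=\int_{t_{k+1}}^{t_k}e^{-i\zeta\cdot\Gamma(t)}\,\frac{dt}t,
\qquad m_k=2i\,\Im\sigma_k .$$
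Since $\Gamma$ is odd, $H^{t_K}=\sum_{0\le k<K}m_k(D)$. We say that $k\ge1$
is {\it critical} for $\zeta\ne0$ if $\xi+\eta\gamma'(t)$ vanishes somewhere
in $[t_{k+2},t_{k-1}]$.

\begin{lemma}\label{l.mult}
Let $\zeta\ne0$ and $k\ge1$.
\begin{enumerate}
\item[(i)] $|\sigma_k-\log B|\lesssim\min(1,N_k)$.
\item[(ii)] If $k$ is not critical, then $|\sigma_k|\lesssim1/N_{k+1}$.
\item[(iii)] At most four indices are critical for $\zeta$, and they
satisfy $N_{k+1}\le(B+1)\,|\eta|\,h_{k-1}$.
\item[(iv)] If $|\eta|\,h_{k+1}\ge2^j$, then
$|\sigma_k|\lesssim\omega_\gamma(j)$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.} Part (i) follows from Lemma~\ref{l.par}. For the
other parts, let $u(t)=|\xi+\eta\gamma'(t)|$.

(ii) Here $\xi+\eta\gamma'$ has constant sign on $[t_{k+2},t_{k-1}]$, so
$u$ is monotone there. If $u$ is nondecreasing, then its minimum on
$[t_{k+1},t_k]$ satisfies, by \eqref{eq.hs},
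$$u(t_{k+1})\ge|\eta|\,(s_{k+1}-s_{k+2})\ge
\frac{|\eta|\,h_{k+1}}{2t_{k+1}} .$$
Thus $N_{k+1}\le3\,t_{k+1}u(t_{k+1})$. If $u$ is nonincreasing, then the
minimum is $u(t_k)\ge|\eta|(s_{k-1}-s_k)\ge|\eta|h_k/(Bt_k)$, and
$N_{k+1}\le N_k\le(B+1)\,t_ku(t_k)$. In both cases van der Corput's lemma
gives the claim.

(iii) If $u$ has zeros in $(0,1]$, they form an interval on which $h$ is
constant. By \eqref{eq.dbl}, this is an interval $[a,b]$ with $b<Ba$. A
critical index has $a/B\le t_k\le B^2b$, which leaves at most four values.
For these,
$u(t_{k+1})\le|\eta|(s_{k-1}-s_{k+2})\le|\eta|h_{k-1}/t_{k+2}$, and the
bound for $N_{k+1}$ follows.

(iv) Let $l=2\,\omega_\gamma(j)\,t_k$. The set of $t\in[t_{k+1},t_k]$ with
$u(t)\le1/l$ is an interval. Suppose that it contains $[a,a+l]$. Then
$\zeta\cdot\Gamma$ varies by at most $1$ on $[a,a+l]$, so there $\gamma$ is
within $1/|\eta|\le2^{-j}h(a)$ of an affine function. This is impossible,
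because $l/(a+l)\ge2\,\omega_\gamma(j)$. Hence the interval has length at
most $l$. By van der Corput's lemma, the remaining two intervals also
contribute $O(l/t_k)$. \hfill$\Box$

\medskip
The next statement is contained in \cite{NVWW1,NVWW2}. We indicate how it
follows from the lemma.

\begin{prop}\label{p.known}
The operators $H^\eps$ are uniformly bounded on $L^2$ and converge strongly
as $\eps\to0$. The following operator is also bounded on $L^2$:
$$\cA f(x)=\sup_{k\ge0}\int_{t_{k+1}<|t|<t_k}|f(x-\Gamma(t))|\,
\frac{dt}{|t|} .$$
\end{prop}

\noindent{\bf Proof.} By Lemma~\ref{l.mult}(i)--(iii), \eqref{eq.sums} and
\eqref{eq.Phi}, the functions $\sum_k|m_k|$ and
$\sum_k|\Re\sigma_k-(\log B)\,\hat\Phi_k|^2$ are bounded. The second bound
shows that $\cA f$ is dominated by $C\cM f$ plus a square function which is
bounded on $L^2$. The first bound controls $H^{t_K}$. Finally,
$|H^\eps f-H^{t_K}f|\le\cA f$ for $t_{K+1}\le\eps\le t_K$, and $H^\eps f$
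converges uniformly when $f\in C_0^1$. \hfill$\Box$

\section{Directional partial sums}\label{s.tor}

In this section and the next, $Q\ge Q_0$ is an integer, where $Q_0$ is a
sufficiently large absolute constant. Constants never depend on $Q$. We give
$\T^2=(\R/2\pi\Z)^2$ its normalized measure.

\subsection{Ordering of the frequencies}

Let $\alpha=1/(8Q)$ and
$$\Sigma=\Z^2\cap[-2Q,2Q]^2,\qquad
\Delta=\{(p,q)\in\Z^2:\ 0\le p<q\le Q\}.$$
For $\nu=(p,q)\in\Sigma$ with $q\ne0$, let $r_\nu=(p+\alpha)/q$. Notice that
$0<r_\nu<1$ for $\nu\in\Delta$. The shift by $\alpha$ places distinct
frequencies on distinct lines through the origin:
\begin{equation}\label{eq.sep}
|r_\nu-r_{\nu'}|\ge\frac1{32\,Q^3}\qquad\text{for }\nu\ne\nu' .
\end{equation}
Indeed, $qq'(r_\nu-r_{\nu'})=pq'-p'q+\alpha(q'-q)$. This is a nonzero
integer if $q=q'$. Otherwise $\alpha\le|\alpha(q'-q)|\le\frac12$, and it has
modulus at least $\alpha$.

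\subsection{A polynomial with large partial sums}

Let $L=\sum_{q=1}^Q1/q$, and put $a_\nu=1/(q\sqrt L)$ for
$\nu=(p,q)\in\Delta$, so that $\sum a_\nu^2=1$. Define
$$S_\theta(X,Y)=\sum_{\nu\in\Delta,\ r_\nu\le\theta}a_\nu\,e^{i(pX+qY)},
\qquad S^*=\max_\theta|S_\theta| .$$
This is a periodic counterpart of the radial example for maximal
directional Hilbert transforms (cf.~\cite{Dem,DPP}).

\begin{lemma}\label{l.S}
If $Q^{-1/4}\le X\le1$ and $-X\le Y\le-X/2$, then
$S^*(X,Y)\ge\sqrt L/(5X)$. In particular,
$\norm{S^*}_{L^2(\T^2)}\gtrsim\log Q$.
\end{lemma}

\noindent{\bf Proof.} Take $\theta=-Y/X\in[\frac12,1]$. For $\nu\in\Delta$,
the condition $r_\nu\le\theta$ means that $p<n_q$, where
$n_q=\lfloor\theta q-\alpha\rfloor+1$ lies between $1$ and $q$. Summing in
$p$, we obtain
$$\sqrt L\,(e^{iX}-1)\,S_\theta(X,Y)=
\sum_{q=1}^Q\frac{e^{i(n_q-\theta q)X}}q-\sum_{q=1}^Q\frac{e^{iqY}}q .$$
Since $|n_q-\theta q|\le1$, the first sum has real part at least
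$L\cos1>L/2$. Split the second sum at $q=1/|Y|$ and sum by parts beyond that
point. This shows that its modulus is at most $\log(1/|Y|)+C\le L/4+C'$.
The difference therefore has modulus at least $L/5$, while
$|e^{iX}-1|\le X$. Finally,
$\norm{S^*}_2^2\gtrsim L\int_{Q^{-1/4}}^1X^{-1}dX\gtrsim(\log Q)^2$.
\hfill$\Box$

\medskip
To produce a continuous counterexample, we need a bounded function whose
coefficients dominate the $a_\nu$. This is a case of the theorem of de
Leeuw, Kahane and Katznelson \cite{dLKK}. Nazarov's proof \cite{Naz}, which
gives real coefficients, is recalled in the Appendix.

\begin{lemma}\label{l.naz}
There is a trigonometric polynomial $F$ on $\T^2$, with spectrum in $\Sigma$
and real coefficients, such that $\norm{F}_\infty\le C_0$ and
$|\hat F(\nu)|\ge a_\nu$ for all $\nu\in\Delta$. Here $C_0$ is an absolute
constant.
\end{lemma}

\section{Curves with nearly straight arcs}\label{s.flat}

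Throughout this section, $\omega$ is a positive nonincreasing sequence such
that $\omega(j)\log j\to\infty$.

\subsection{Definition}

The curve will contain one block for each $Q\ge Q_0$. We drop the subscript
$Q$ when only one block is involved. The parameters of a block are
$$V=128\,Q^3,\qquad\Lambda=Q^2,\qquad
\kappa=\Lambda^{-2}Q^{-1}e^{-V-2},\qquad
c=\min\bigl(\omega(Q^4),\tfrac18\bigr).$$
Put $v_\nu=Vr_\nu$. By \eqref{eq.sep}, these points are at mutual distance
at least $4$. For $\nu\in\Delta$ we have $0<v_\nu<V$, and we call
$$W_\nu=\{v:\ |v-v_\nu|\le9c/8\}$$
a {\it core}.

Fix $\psi\in C_0^\infty(-2,2)$ such that $\psi(x)=x$ on $[-1,1]$,
$|\psi|\le2$, $\psi'\le1$ everywhere, and $\psi'(x)\le0$ for $|x|\ge9/8$.
Fix also $\chi\in C_0^\infty(-1,1)$ with $\chi=1$ on $[-\frac12,\frac12]$.
For numbers $y_\nu\in[0,2\pi]$, to be chosen in Proposition~\ref{p.act}, let
\begin{equation}\label{eq.Theta}
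\Theta(v)=v-(1-\kappa)\,c\sum_{\nu\in\Delta}
\psi\Bigl(\frac{v-v_\nu}c\Bigr)
+\frac{e^{-v}}\Lambda\sum_{\nu\in\Delta}y_\nu\,\chi'(v-v_\nu).
\end{equation}
The first sum creates the nearly straight arcs, and the second one will move
them vertically. All terms of the two sums have disjoint supports in
$[-1,V+1]$. The last summand of \eqref{eq.Theta} and its derivative are
$O(1/\Lambda)$. Hence, for every choice of the $y_\nu$:
\begin{enumerate}
\item[(a)] $\kappa\le\Theta'\le C_1$, with $C_1$ absolute, and
$\Theta'\ge\frac12$ outside the cores;
\item[(b)] $\Theta(v)-v_\nu=\kappa\,(v-v_\nu)$ if $\nu\in\Delta$ and
$|v-v_\nu|\le c$;
\item[(c)] $|\Theta(v)-v|\le\frac12$, and $\Theta(v)=v$ outside $[-1,V+1]$.
\end{enumerate}

Choose $T_Q>0$ such that $T_{Q_0}e^{V_{Q_0}+2}<1$ and
$T_{Q+1}e^{V_{Q+1}+2}<T_Qe^{-3}$. The $Q$th {\it block} is the interval of
points $t=T_Qe^v$ with $-2\le v\le V_Q+2$. Let $\rho(t)=\Theta_Q'(v)$ on this
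block, and $\rho=1$ outside the blocks. Fix a smooth nondecreasing function
$\beta_0$, equal to $0$ on $(-\infty,-3]$ and to $1$ on $[-2,\infty)$. For a
sequence $d_Q$ decreasing to $0$, let
$$w(t)=\sum_Q(d_Q-d_{Q+1})\,\beta_0\bigl(\log(t/T_Q)\bigr).$$
This function is positive and nondecreasing, and it equals $d_Q$ on the $Q$th
block. We define $\gamma$ by
\begin{equation}\label{eq.gamma}
\gamma(0)=\gamma'(0)=0,\qquad t\,\gamma''(t)=w(t)\,\rho(t),\quad0<t\le1 .
\end{equation}
On $[T_Qe^{-3},T_{Q-1}e^{-3}]$, the derivatives of $w\rho/t$ and of $w/t$ of
order at most $Q$ are bounded by $A_Qd_Q$. Here $A_Q$ depends neither on the
sequence $(d_Q)$ nor on the $y_\nu$. We take $d_Q\le2^{-Q}/A_Q$. Then all
derivatives of $\gamma''$ tend to $0$ at the origin. Thus the odd extension
of $\gamma$ belongs to $C^\infty([-1,1])$, and $\gamma''>0$ on $(0,1]$.

By (c), the integral of $\Theta'-1$ over each block vanishes. Therefore, on a
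given block,
\begin{equation}\label{eq.slope}
\gamma'(Te^v)=s+d\,\Theta(v),\qquad\text{where }
s=\int_0^Tw(t)\,\frac{dt}t .
\end{equation}
The number $s$ does not depend on the $y_\nu$. Integrating the last summand
of \eqref{eq.Theta}, we see that the whole effect of $y_\nu$ on $\gamma$ is
to add the compactly supported function
\begin{equation}\label{eq.bump}
d\,T\,\Lambda^{-1}\,y_\nu\,\chi(v-v_\nu).
\end{equation}

\subsection{Size of the caps}

\begin{prop}\label{p.caps}
For every choice of the $y_\nu$, the function $\gamma$ is admissible, and
$\omega_\gamma(j)\le C\,\omega(j)$ for $j\ge2$.
\end{prop}

\noindent{\bf Proof.} Since $h'=w\rho$ and $w$ is nondecreasing,
\begin{equation}\label{eq.hw}
h(t)\le C_1\,t\,w(t).
\end{equation}
In the variable $\log t$, an interval of length $1$ meets at most one core,
and cores have length less than $\frac12$. Let $B\ge e$ and $Bt\le1$. Then
$\rho\ge\frac12$ on a subset of $[Bt/e,Bt]$ of measure at least $Bt/(2e)$.
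Thus $h(Bt)-h(t)\ge Bt\,w(t)/(4e)$, and \eqref{eq.dbl} holds with
$B=4eC_1$.

Suppose next that $\gamma$ is within $2^{-j}h(a)$ of an affine function on
$[a,b]$. Let $b'=\min(b,2a)$, and note that $(b-a)/b\le(b'-a)/a$. By
\eqref{eq.hw}, we have $\gamma''\gtrsim\rho\,h(a)/a^2$ on $[a,b']$. Taking a
second difference, we see that a subinterval of $[a,b']$ on which
$\rho\ge\lambda$ has length $O\bigl(a\,(2^{-j}/\lambda)^{1/2}\bigr)$. The
interval $[a,b']$ consists of at most two such subintervals with
$\lambda=\frac12$, and at most one piece of a core. Hence
$$\omega_\gamma(j)\lesssim2^{-j/2}+\sup_Q\,
\min\bigl(c_Q,\,(2^{-j}/\kappa_Q)^{1/2}\bigr).$$
If $j\le Q^4$, then $c_Q\le\omega(j)$. If $j>Q^4$, then
$1/\kappa_Q\le2^{j/2}$, because $\log(1/\kappa_Q)=O(Q^3)$. Since
$2^{-j/4}\le C\,\omega(j)$, the proof is complete. \hfill$\Box$

\subsection{Action on periodic functions}

To each block we attach the sheared and dilated coordinates
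\begin{equation}\label{eq.XY}
X=-\frac{\Lambda V}T\,x_1,\qquad Y=\frac\Lambda{d\,T}\,(x_2-sx_1),
\end{equation}
and the function $f_Q(x)=e^{i\alpha X}F(X,Y)$, where $F$ is given by
Lemma~\ref{l.naz}. Let
$$H_{Q,b}\,f(x)=\int_{Te^{-2}<|t|<Te^b}f(x-\Gamma(t))\,\frac{dt}t,\qquad
H_Q^*f=\sup_{-2\le b\le V+2}|H_{Q,b}\,f| .$$
Each $H_{Q,b}$ is a difference of two truncations, so $H^*_Qf\le2H^*f$.

\begin{prop}\label{p.act}
The numbers $y_\nu$ can be chosen so that, for all $Q\ge Q_0$ and
$x\in\R^2$,
$$H^*_Qf_Q(x)\ge2c\,S^*(X,Y)-C .$$
\end{prop}

\noindent{\bf Proof.} For $\nu=(p,q)\in\Sigma$, define $\zeta_\nu$ by
$\zeta_\nu\cdot x=(p+\alpha)X+qY$, and let
$\varphi_\nu=\zeta_\nu\cdot\Gamma(t)$. Then
\begin{equation}\label{eq.HQb}
H_{Q,b}\,f_Q(x)=-2i\sum_{\nu\in\Sigma}\hat F(\nu)\,e^{i\zeta_\nu\cdot x}\,
\Im\int_{-2}^be^{i\varphi_\nu}\,dv .
\end{equation}
Write $\tau=t/T=e^v$, so that $dv=d\tau/\tau$ and $\tau\ge e^{-2}$. For
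$q\ne0$, \eqref{eq.slope} gives
$$\frac{d\varphi_\nu}{d\tau}=\Lambda q\,(\Theta(v)-v_\nu),\qquad
\frac{d^2\varphi_\nu}{d\tau^2}=\frac{\Lambda q\,\Theta'(v)}\tau .$$
Let $I_\nu=\int_{W_\nu}e^{i\varphi_\nu}dv$ for $\nu\in\Delta$. We claim
that, if $b$ does not lie in a core, then
\begin{equation}\label{eq.claim}
\int_{-2}^be^{i\varphi_\nu}\,dv=O(\Lambda^{-1/2})+
\begin{cases}I_\nu&\text{if }\nu\in\Delta\text{ and }v_\nu<b,\\
0&\text{otherwise.}\end{cases}
\end{equation}
If $q=0$, the phase is linear in $\tau$, with derivative of modulus
$\Lambda V|p+\alpha|\ge\Lambda$, and the integral is $O(1/\Lambda)$. Let
$q\ne0$. Where $|v-v_\nu|>1$, the first derivative is monotone, and by (c) it
has modulus at least $\Lambda/2$. This region contributes $O(1/\Lambda)$. The
interval $|v-v_\nu|\le1$ meets no core, except for $W_\nu$ when
$\nu\in\Delta$. After removing $W_\nu$, we are left with at most two
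intervals. On each of them $\tau$ is comparable to some
$\tau_0\ge e^{-2}$, and by (a) the second derivative has modulus
$\gtrsim\Lambda/\tau_0$. Their contribution is
$O(\tau_0^{-1}(\Lambda/\tau_0)^{-1/2})=O(\Lambda^{-1/2})$. This proves
\eqref{eq.claim}.

Now let $\nu\in\Delta$. For $|v-v_\nu|\le c$, property (b) gives
$|d\varphi_\nu/dv|\le e^{V+2}\Lambda Q\kappa=1/\Lambda$. The rest of $W_\nu$
has length $c/4$. It follows that
$$|I_\nu|\ge2c\,(1-1/\Lambda)-c/4\ge c .$$
By \eqref{eq.bump} and \eqref{eq.XY}, the parameter $y_\nu$ adds the constant
$q\,y_\nu$ to $\varphi_\nu$ on $W_\nu$. The other parameters, from this block
or any other, do not affect $\varphi_\nu$ on $W_\nu$. Thus
$I_\nu=e^{iqy_\nu}I_\nu^0$, where $I^0_\nu$ is independent of all these
parameters. Since $\hat F(\nu)$ is real and $|\hat F(\nu)|\ge a_\nu$, we can
choose $y_\nu$ so that
$$\Im I_\nu=c\,a_\nu/\hat F(\nu).$$
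We insert this and \eqref{eq.claim} into \eqref{eq.HQb}. By the
Cauchy--Schwarz inequality, $\sum_\Sigma|\hat F(\nu)|\le(4Q+1)\,C_0$, while
$\Lambda^{-1/2}=1/Q$. Hence
$$H_{Q,b}\,f_Q(x)=-2ic\,e^{i\alpha X}
\sum_{\nu\in\Delta,\ v_\nu<b}a_\nu\,e^{i(pX+qY)}+O(1).$$
The values $b=v_\nu+2$, $\nu\in\Delta$, lie outside the cores, and they
produce all the nonempty sums $S_\theta$. \hfill$\Box$

\section{Convergence and divergence of the truncated transforms}
\label{s.main}

We can now state our main result.

\begin{theorem}\label{th.main}
\begin{enumerate}
\item[(i)] Let $\gamma$ be admissible, and suppose that
$$\sum_{j\ge2}\omega_\gamma(j)^2\,\frac{\log j}j<\infty .$$
Then $H^*$ is bounded on $L^2(\R^2)$, and $H^\eps f$ converges almost
everywhere as $\eps\to0$ for each $f\in L^2(\R^2)$.
\item[(ii)] Let $\omega$ be positive and nonincreasing, with
$\omega(j)\log j\to\infty$. Then there is an admissible
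$\gamma\in C^\infty([-1,1])$, with $\gamma''>0$ on $(0,1]$ and
$\omega_\gamma(j)\le C\,\omega(j)$ for $j\ge2$, such that $H^*$ is unbounded
on $L^2(\R^2)$.
\item[(iii)] If, in addition, $\omega(j)\sqrt{\log j}\to\infty$, then for the
same curve there is a real continuous function
$f\in L^1(\R^2)\cap L^\infty(\R^2)$ such that
$$\limsup_{\eps\to0}|H^\eps f(x)|=\infty\qquad\text{for a.e. }x\in\R^2 .$$
\end{enumerate}
\end{theorem}

The choice $\omega\equiv1$ in (iii) gives the counterexample announced in the
Introduction. By Proposition~\ref{p.known}, the truncations of this function
$f$ do converge in $L^2$.

The proof of (i) requires two lemmata, in which $\gamma$ is any admissible
function. For $k\ge1$, write $m_k=g_k+b_k$, where $b_k(\zeta)=m_k(\zeta)$ if
$k$ is critical for $\zeta$ and $N_{k+1}(\zeta)>1$, and $b_k(\zeta)=0$
otherwise. The first lemma adapts the Cotlar-type argument of \cite{DR}.

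\begin{lemma}\label{l.good}
The operator $f\mapsto\sup_K|\sum_{1\le k<K}g_k(D)f|$ is bounded on $L^2$.
\end{lemma}

\noindent{\bf Proof.} By Lemma~\ref{l.mult}, we have
$|g_k|\lesssim\min(1,N_k,1/N_{k+1})$. Thus, by \eqref{eq.sums}, the function
$G=\sum_kg_k$ is bounded, and
$$\Bigl|\sum_{k<K}g_k\Bigr|\lesssim\min(1,1/N_K),\qquad
\Bigl|\sum_{k\ge K}g_k\Bigr|\lesssim\min(1,N_K).$$
Write $\sum_{k<K}g_k=\hat\Phi_K\,G+e_K$, where
$$e_K=(1-\hat\Phi_K)\sum_{k<K}g_k-\hat\Phi_K\sum_{k\ge K}g_k .$$
By \eqref{eq.Phi}, $|e_K|\lesssim\min(N_K,1/N_K)$, so that
$\sum_K|e_K|^2\lesssim1$. The operator in question is at most
$\cM(G(D)f)+(\sum_K|e_K(D)f|^2)^{1/2}$, and both terms are bounded on $L^2$.
\hfill$\Box$

\medskip
For $\eta\ne0$, let $\ell(\eta)$ be the least integer $\ell\ge0$ such that
$h_\ell\,|\eta|\le1$.

\begin{lemma}\label{l.RM}
Let $R\ge2$ be an integer, and let $\mu_k$, $k\ge1$, be multipliers with
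$|\mu_k|\le A$. Suppose that at most four of them are nonzero at any point,
and that $\mu_k(\zeta)=0$ unless $|\ell(\eta)-k|\le R$. Then
$$\Bigl\|\sup_K\Bigl|\sum_{k<K}\mu_k(D)f\Bigr|\Bigr\|_2
\le C\,A\,(\log R)\,\norm{f}_2 .$$
\end{lemma}

\noindent{\bf Proof.} Divide the indices into the segments
$rR\le k<(r+1)R$, $r\ge0$. A partial sum consists of some complete segments
and an initial part of one more segment.

For the initial parts we use the Rademacher--Menshov argument. Such a part is
a union of dyadic subintervals of its segment, with at most one of each of
$O(\log R)$ lengths. For any set $I$ of indices,
$\norm{\sum_I\mu_k(D)f}_2^2\le4\sum_I\norm{\mu_k(D)f}_2^2$. We dominate the
supremum over the subintervals of one length, taken from all segments, by
their square function. This gives the bound
$C\log R\,(\sum_k\norm{\mu_k(D)f}_2^2)^{1/2}\le2CA\log R\,\norm{f}_2$.

Let $U_r$ be the sum of $\mu_k(D)f$ over the $r$th segment. On its spectrum,
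$(r-1)R\le\ell(\eta)<(r+2)R$. Restrict $r$ to one residue class modulo $4$,
and let $U=\sum_rU_r$, so that $\norm{U}_2\le4A\norm{f}_2$. Fix $r_0$ in this
class and put $\ell_0=(r_0+2)R-1$. On the spectrum of $U_r$ we have
$h_{\ell_0}|\eta|\le1$ if $r\le r_0$, and $h_{\ell_0}|\eta|>2$ if
$r\ge r_0+4$. Hence $\sum_{r\le r_0}U_r$ is obtained from $U$ by the
multiplier $\phi(h_{\ell_0}\eta)$, where $\phi\in C_0^\infty(-2,2)$ is fixed
and equals $1$ on $[-1,1]$. Uniformly in $r_0$, it is dominated by a constant
times the Hardy--Littlewood maximal function of $U$ in the variable $x_2$.
\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem~\ref{th.main}.}

(i) We have $H^*f\le2\cA f+\sup_K|\sum_{1\le k<K}m_k(D)f|$. By
Proposition~\ref{p.known} and Lemma~\ref{l.good}, it remains to estimate the
partial sums of the operators $b_k(D)$.

Suppose that $b_k(\zeta)\ne0$, and let $j=\ell(\eta)-k$. By
Lemma~\ref{l.mult}(iii), $(B+1)|\eta|h_{k-1}>1$. If $j\le-1$, then also
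$|\eta|h_{k-1}\le2^{j+1}$. It follows that $j\ge-j_0$, where $j_0$ depends
only on $B$. If $j\ge2$, then
$|\eta|h_{k+1}\ge2^{j-2}|\eta|h_{\ell(\eta)-1}>2^{j-2}$, and
Lemma~\ref{l.mult}(iv) gives
$$|b_k(\zeta)|\lesssim\omega_\gamma(j-2).$$
We group the values of $j$ in doubly exponential intervals, as in Tandori's
theorem on orthogonal series (see \cite{KS}). Let $R_n=2^{2^n}$, and put
$$J_0=[-j_0,R_1+2),\qquad J_n=[R_n+2,R_{n+1}+2)\quad\text{for }n\ge1 .$$
Let $b_k^n$ be the restriction of $b_k$ to the set where
$\ell(\eta)-k\in J_n$. Let $\Omega_n$ be the set where $b_k^n\ne0$ for some
$k$, and let $f_n=\chi_{\Omega_n}(D)f$. By Lemma~\ref{l.mult}(iii), each
$\zeta$ belongs to at most four of the sets $\Omega_n$. We apply
Lemma~\ref{l.RM} to $(b_k^n)_k$ and $f_n$, with $R=R_{n+1}+2+j_0$. Summing
over $n$, we obtain
\begin{equation}\label{eq.bad}
\Bigl\|\sup_K\Bigl|\sum_{k<K}b_k(D)f\Bigr|\Bigr\|_2\lesssim
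\norm{f_0}_2+\sum_{n\ge1}2^n\,\omega_\gamma(R_n)\,\norm{f_n}_2 .
\end{equation}
Since $\omega_\gamma$ is nonincreasing,
$$4^n\,\omega_\gamma(R_n)^2\lesssim\sum_{R_{n-1}\le j<R_n}
\omega_\gamma(j)^2\,\frac{\log j}j .$$
By the hypothesis and the Cauchy--Schwarz inequality, the right side of
\eqref{eq.bad} is at most $C\norm{f}_2$. This proves the maximal inequality.
Almost everywhere convergence follows, because it holds on the dense
subspace $C_0^1$.

\smallskip
(ii) Let $\gamma$ be given by \eqref{eq.gamma}, with the parameters of
Proposition~\ref{p.act}. By Proposition~\ref{p.caps}, we only need to show
that $H^*$ is unbounded. Suppose that it has norm $A$ on $L^2$. Apply it to
the restriction of $f_Q$ to a disc of radius $R$. On a concentric disc of
radius $R-C$, the result agrees with $H^*f_Q$. Letting $R\to\infty$ and
using Proposition~\ref{p.act}, we find that
$$\norm{(2c\,S^*-C)_+}_{L^2(\T^2)}\le2A\,C_0 .$$
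By Lemma~\ref{l.S}, this implies that $c_Q\log Q$ is bounded. But
$c_Q\log Q=\min(\omega(Q^4),\frac18)\log Q$ tends to infinity, which is a
contradiction.

\smallskip
(iii) In this case $G_Q=c_Q\sqrt{L_Q}\to\infty$. Let $E_Q$ be the set of
$x\in\R^2$ for which $(X,Y)$ belongs, modulo $2\pi$, to the fixed region
$\frac12\le X\le1$, $-X\le Y\le-X/2$. By Lemma~\ref{l.S} and
Proposition~\ref{p.act},
\begin{equation}\label{eq.EQ}
H_Q^*f_Q\ge\tfrac25\,G_Q-C\qquad\text{on }E_Q .
\end{equation}
We also have the elementary bounds
\begin{equation}\label{eq.easy}
H_Q^*u\le2\,(V_Q+4)\,\norm{u}_\infty,\qquad
H_Q^*u\le C\,T_Q\,e^{V_Q+2}\,\norm{\nabla u}_\infty ,
\end{equation}
the second of which uses the oddness of $1/t$. Notice that
$T_Qe^{V_Q+2}\to0$.

We choose weights $\lambda_i$ and indices $Q_i$ inductively, starting from
$\lambda_1=1$. Given $\lambda_1,\dots,\lambda_i$ and $Q_1,\dots,Q_{i-1}$,
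take $Q_i$ larger than the previous indices and so large that
$$\lambda_i\,G_{Q_i}\ge i\qquad\text{and}\qquad
H^*_{Q_i}\Bigl(\sum_{m<i}\lambda_mf_{Q_m}\Bigr)\le1\ \text{ on }\R^2 .$$
This is possible by the second bound in \eqref{eq.easy}. Then put
$\lambda_{i+1}=\lambda_i/(2(V_{Q_i}+4))$. The function
$u=\sum_i\lambda_if_{Q_i}$ is bounded and continuous. By the first bound in
\eqref{eq.easy}, the terms with $m>i$ contribute at most $2C_0$ to
$H^*_{Q_i}u$. Thus \eqref{eq.EQ} gives
$$H^*_{Q_i}u\ge\tfrac25\,i-C\qquad\text{on }E_{Q_i}.$$
Consequently $H^*u(x)=\infty$ whenever $x$ belongs to infinitely many of the
sets $E_{Q_i}$.

Almost every $x$ has this property. Indeed, the sets $E_Q$ are periodic and
have the same density $\delta_0>0$. By \eqref{eq.XY}, the diameters of their
period cells tend to $0$. Hence, for each $m$, the set
$\bigcup_{i\ge m}E_{Q_i}$ fills a proportion at least $\delta_0$ of every
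disc. Its complement has no density points, and so it is a null set.

It remains to make the function real and integrable. If $H^*u(x)=\infty$,
there is at most one $\theta\in\R$ for which $u_\theta=\Re u+\theta\,\Im u$
satisfies $H^*u_\theta(x)<\infty$. By Fubini's theorem, we can fix $\theta$
so that $H^*u_\theta=\infty$ almost everywhere. Let $g(x)=e^{-|x|^2}$ and
$f=g\,u_\theta$. Then, uniformly in $\eps$,
\begin{equation}\label{eq.comm}
|H^\eps f-g\,H^\eps u_\theta|\le\norm{\nabla g}_\infty\,
\norm{u_\theta}_\infty\int_{-1}^1\frac{|\Gamma(t)|}{|t|}\,dt<\infty .
\end{equation}
Therefore $H^*f=\infty$ almost everywhere. Since
$|H^\eps f|\le2\norm{f}_\infty\log(1/\eps)$, the blow-up occurs as
$\eps\to0$. \hfill$\Box$

\section{Extensions and remaining questions}\label{s.ext}

The Gaussian in \eqref{eq.comm} can be replaced by any $g\in C_0^\infty$. In
this way we obtain a continuous function of compact support whose truncated
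Hilbert transforms diverge almost everywhere on a prescribed disc. In
contrast, no counterexample exists among even convex curves. For these, the
$L^2$ boundedness of the Hilbert transform forces $\gamma'$ to have bounded
doubling time \cite{NVWW1}, and then $H^*$ is bounded by \cite{CR}.

The curvature hypothesis in Theorem~\ref{th.main}(i) can be traded for a very
small amount of regularity of the function.

\begin{prop}
Let $\gamma$ be any admissible function, and let $\beta>1$. If
$$\norm{f}_{(\beta)}^2=\int_{\R^2}|\hat f(\zeta)|^2\,
\bigl(\log\log(e^e+|\eta|)\bigr)^{2\beta}\,d\zeta<\infty ,$$
then $\norm{H^*f}_2\le C\norm{f}_{(\beta)}$, and $H^\eps f$ converges almost
everywhere.
\end{prop}

\noindent{\bf Proof.} On $\Omega_n$, $n\ge1$, we have $\ell(\eta)>R_n$, and
hence $|\eta|>2^{R_n}/h_0$. Thus
$\norm{f_n}_2\le C\,2^{-n\beta}\norm{f}_{(\beta)}$. The maximal inequality
follows from \eqref{eq.bad}, since $\omega_\gamma\le1$. Convergence follows
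because Schwartz functions are dense for the norm $\norm{\cdot}_{(\beta)}$.
\hfill$\Box$

\medskip
Finally, we point out what Theorem~\ref{th.main} leaves undecided for the
class of admissible curves with $\omega_\gamma(j)=O((\log j)^{-\beta})$. For
the maximal inequality, only the endpoint $\beta=1$ remains. Almost
everywhere convergence on $L^2$ holds for $\beta>1$ and fails for
$\beta<\frac12$, and we have not settled the range $\frac12\le\beta\le1$.
This gap corresponds to the difference between the strong type bound
$\log N$ and the conjectured weak type bound $\sqrt{\log N}$ for the maximal
Hilbert transform over $N$ directions \cite{DPP}. We also do not know whether
divergence can occur for a convex curve whose Hilbert transform is bounded on
$L^p$ for some $p\ne2$.

\appendix
\section{The coefficient lemma}

\noindent{\bf Proof of Lemma~\ref{l.naz}.} We follow \cite{Naz}. The
functions $u_\nu=\sqrt2\,\cos(pX+qY)$, $\nu\in\Delta$, are orthonormal, and
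$\norm{u_\nu}_1^2=8/\pi^2$. Let $\Psi(z)=\int_0^z\arctan y\,dy$, so that
$\Psi''(z)=1/(1+z^2)$. Among the functions $g=\sum_\nu\pm a_\nu u_\nu$,
choose one that maximizes $\int_{\T^2}\Psi(g)$.

Fix $\nu$, and let $Z=|g|+2a_\nu|u_\nu|$, so that $\norm{Z}_2\le3$. Changing
the sign of the $\nu$th term does not increase the integral. By Taylor's
formula, this implies that
$$2a_\nu\Bigl|\int u_\nu\arctan g\Bigr|\ge
2a_\nu^2\int\frac{u_\nu^2}{1+Z^2}\ge
2a_\nu^2\,\frac{\norm{u_\nu}_1^2}{\int(1+Z^2)}\ge
2a_\nu^2\,\frac{8}{10\,\pi^2} .$$
The function $\arctan g$ is real and even. Hence its Fourier coefficients are
real, and the one at $\nu$ has modulus at least
$8a_\nu/(10\sqrt2\,\pi^2)\ge a_\nu/20$. Let $F$ be the convolution of
$20\arctan g$ with a product of two de la Vall\'ee Poussin kernels, whose
Fourier coefficients equal $1$ on $[-Q,Q]^2$ and vanish outside $\Sigma$.
This product is real and even, with $L^1$ norm at most $9$. Thus $F$ has the
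required properties, with $C_0=90\pi$. \hfill$\Box$

\end{document}
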